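\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Zm}{\mathbb{Z}_m}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\then}{\mathbin{\triangleright}}
\newcommand{\neht}{\mathbin{\triangleleft}}
\DeclareMathOperator{\rank}{rank}

\title{Finite Codes and Words of Minimum Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code is a set of words over which every word has at most one factorization.
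We show that every finite maximal code whose words have length at most $k$ has a
word of minimum rank of length at most $4(k-1)^2$. In particular, if the code is
synchronizing then it has a synchronizing pair of total length less than $8k^2$.
Carpi and D'Alessandro had derived a quadratic bound from Restivo's conjecture,
which was later refuted. Our bound is independent of the number of codewords,
does not require the code to be a prefix code, and is optimal up to a constant
factor. We furthermore show that every finite code, maximal or not, has a word of
minimum nonzero rank of length at most $3k^6$.
\end{abstract}

\section{Introduction}

Codes are the sets of words whose concatenations can be decoded in only one way,
and their theory is closely tied to that of unambiguous automata~\cite{BPR}.
A receiver who has missed the start of a message can resume decoding only if the
message itself shows where a codeword begins. A \emph{synchronizing pair} of a
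code $X$ does this. It is a pair $(u,v)$ of words in $X^*$ such that the
factorization of any message containing $uv$ has a boundary between $u$ and $v$.
For example, the code
\[
  X_0=\{aa,\ ba,\ bb,\ baa,\ bba\}
\]
has the synchronizing pair $(aa,ba)$, because no codeword contains $ab$. This code
is maximal, and it is neither a prefix code nor a suffix code.

In this paper we ask how long a shortest synchronizing pair can be. The question
has a matrix form. Every word acts on an unambiguous automaton for $X$ by a
zero-one matrix, and synchronizing pairs correspond to words whose matrix has rank
one. More generally, one can ask for a short word of minimum nonzero rank.

The known upper bounds are expressed in the number $n$ of states of an automaton.
For deterministic automata the \v{C}ern\'y conjecture predicts the bound
$(n-1)^2$; see~\cite{Szykula} for its status. Zhu~\cite{Zhu} recently proved it
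for one-cluster automata, which include the decoders of finite maximal prefix
codes. For the tree-shaped decoders of such codes, Berlinkov and
Szyku{\l}a~\cite{BS} obtained the bound $O(n\log^3 n)$. For unambiguous automata
there is a cubic bound in the synchronizing case~\cite{Carpi,BCKP}, and there are
polynomial bounds for arbitrary rank~\cite{KM,Ryzhikov,KR}. For the prefix
automaton of a finite maximal code, Ryzhikov~\cite{Ryzhikov} proved the bound
$O(n^3\log n)$.

The number of states can be exponential in the length $k$ of a longest codeword,
so none of these bounds is polynomial in $k$. Carpi and D'Alessandro~\cite{CD}
posed the problem of finding a bound in terms of $k$ alone. They showed that
synchronizing finite maximal codes have synchronizing pairs of length $O(k^2)$,
provided that Restivo's conjecture holds for arbitrary finite sets. That
conjecture predicts that if some word is not a factor of a word in $Y^*$, where
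$Y$ is finite, then there is such an \emph{uncompletable} word whose length is
quadratic in the length of the words of $Y$. Mika and Szyku{\l}a~\cite{MS} refuted
it with an exponential lower bound. Chandelkar and Chadha~\cite{CC} have recently
given quadratic bounds for uncompletable words and matrix mortality; these concern
words of rank zero, which a maximal code does not have. To our knowledge, the
synchronization problem for general maximal codes has remained open, even with
``polynomial'' in place of ``quadratic''.

Our main contribution is an unconditional solution: every finite maximal code has
a word of minimum rank of length at most $4(k-1)^2$, whatever that rank is. The
order of growth is optimal. Since the prefix automaton has at least $k$ states,
the result also lowers Ryzhikov's bound from $O(n^3\log n)$ to $O(n^2)$.

A second contribution concerns codes that are not maximal. We reduce any finite
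code to an unambiguous automaton with at most $k$ states, each of whose letters
stands for a word of length at most $3k-3$. This yields a word of minimum nonzero
rank of length at most $3k^6$. Thus the length is polynomial in $k$ for every
finite code. We do not know whether the quadratic bound extends to this case.

Our starting point is the method by which Baier, Kiefer, Klein, M\"uller and
Worrell~\cite{BKKMW} model check Markov chains against unambiguous automata. They
enlarge a set of simultaneously reachable states, one short word at a time, until
it becomes a \emph{cut}, and they show that all cuts have the same weight with
respect to a dominant eigenvector. Weight arguments of this kind for deterministic
automata go back to Friedman~\cite{Friedman} and Kari~\cite{Kari}. Averaging over
the cycle of a single letter is also a known
technique~\cite{Dubuc,BBP,Steinberg}. The new ingredient is a determinant argument
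showing that the enlarging words have length at most $2k-2$, however many states
the automaton has.

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:overview}
outlines the method. Section~\ref{sec:main} proves the quadratic bound and a
matching lower bound. The key technical lemma is proved in
Section~\ref{sec:witness}. Section~\ref{sec:general} treats arbitrary finite
codes, and Section~\ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

We recall the notions that we use; the standard reference is~\cite{BPR}.

\paragraph{Words and codes}
Let $A$ be a finite alphabet. A set $X\subseteq A^+$ is a \emph{code} if every
word has at most one factorization into words of $X$. Throughout, $X$ is a finite
nonempty code and $k$ is the length of a longest word of $X$. The code is
\emph{maximal} if it is not properly contained in another code over $A$, and
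\emph{complete} if every word over $A$ is a factor of a word in $X^*$. By a
theorem of Sch\"utzenberger, a finite code is maximal if and only if it is
complete~\cite[Chapter~2]{BPR}. A pair $(u,v)\in X^*\times X^*$ is
\emph{synchronizing} if, for all $r,s\in A^*$, the condition $ruvs\in X^*$ implies
$ru\in X^*$ and $vs\in X^*$. The code is \emph{synchronizing} if it has such a
pair.

\paragraph{Automata}
An automaton is a finite directed graph with edges labelled by letters. It is
\emph{diamond-free} if no two distinct paths have the same source, target and
label. An \emph{automaton for $X$} is a strongly connected automaton $\cA$ with a
distinguished state $o$, the \emph{root}, such that labelling is a bijection from
the first-return paths at $o$ onto $X$. Here a first-return path is a nonempty
path from $o$ to $o$ that does not meet $o$ in between. One example is the flower
automaton, which has a separate cycle for each codeword. Another is the prefix
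automaton, whose states are the proper prefixes of codewords.

Fix an automaton $\cA$ for $X$, with set of states $Q$. The paths from $o$ to $o$
labelled $w$ correspond to the factorizations of $w$, so there is at most one.
Since $\cA$ is strongly connected, it follows that $\cA$ is diamond-free. By
extending paths to first-return paths we also obtain the following facts.
\begin{enumerate}
\item[(P1)] A path that avoids $o$ has length at most $k-2$.
\item[(P2)] A path that meets $o$ only in its first state, or only in its last
state, has length at most $k-1$.
\end{enumerate}

\paragraph{Vectors and matrices}
Vectors are columns. We write $\one$ for the all-ones vector, $\one_S$ for the
characteristic vector of a set $S$, and $\ve_i$ for a unit vector. Inequalities
between matrices hold entrywise. For $w\in A^*$ let $M(w)_{p,q}$ be the number of
paths from $p$ to $q$ labelled $w$. Then $M(w)$ is a zero-one matrix and
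$M(ww')=M(w)M(w')$. We have $M(w)\neq0$ if and only if $w$ is a factor of a word
in $X^*$. The \emph{rank} of $w$ is the rank of $M(w)$ over the reals. The
\emph{degree} $d$ is the minimum nonzero rank of a word. It is known not to depend
on the choice of $\cA$, but we do not need this.

\paragraph{Rank and synchronization}
The following correspondence is standard. We include the proof to keep track of
lengths.

\begin{proposition}\label{prop:pair}
The code $X$ is synchronizing if and only if $d=1$. If $w$ has rank one then $X$
has a synchronizing pair $(u,v)$ with $|uv|\le 2|w|+4k-4$.
\end{proposition}

\begin{proof}
Let $(u,v)$ be a synchronizing pair. Extend any path labelled $uv$ to a path from
$o$ to $o$. The extended path is the only one from $o$ to $o$ with its label, so
it is in $o$ between $u$ and $v$. Hence
$M(uv)_{p,q}=M(u)_{p,o}M(v)_{o,q}$ for all $p,q$, and $uv$ has rank one.

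Conversely, let $w$ have rank one. By (P2) there is a word $x=w_1ww_2\in X^*$ with
$|w_1|,|w_2|\le k-1$. The matrix $M(x)$ has rank one and $M(x)_{o,o}=1$, so
$M(x)_{p,q}=M(x)_{p,o}M(x)_{o,q}$ for all $p,q$. Suppose $rxxs\in X^*$. Let
$p,p',q$ be the states of the corresponding path after $r$, $rx$ and $rxx$. From
$M(x)_{p,p'}=M(x)_{p',q}=1$ we get $M(x)_{p,o}=M(x)_{o,q}=1$. Thus $rx,xs\in X^*$,
and $(x,x)$ is a synchronizing pair.
\end{proof}

\section{Overview of the Methodology}\label{sec:overview}

Given a maximal code, we want to build a word of rank $d$ from $O(k)$ pieces, each
of length $O(k)$. The cut computation of~\cite{BKKMW} suggests how to proceed: as
long as a row of the current matrix is not a cut, enlarge it by a short word.
Applied directly to $\cA$, that computation finds each word by a search through
pairs of states, and the resulting bound depends on $|Q|$. We remove this
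dependence in two steps.

The first step is to choose the source of randomness well. A maximal code contains
a power $a^m$ of each letter $a$, with $m\le k$. On a long run of $a$'s, all that
matters about a path is the position, modulo $m$, at which it meets the root. We
therefore feed the automaton with runs of $a$'s whose lengths are uniformly
distributed modulo $m$. The averaged matrices have spectral radius one and
dominant eigenvector $\one$. So the weight of a set is its cardinality, an integer
between $0$ and $m$, and fewer than $m$ enlargements are needed. Moreover, the
weight is preserved on average. To increase it, it is therefore enough to find a
word that changes it.

Whether a word $w$ changes the weight is a linear condition, of the form
$\vv^\top M(w)\vu\neq0$. The second step is to show that such a condition, if it
can be met at all, is met by a word of length at most $2k-2$. The usual dimension
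argument gives only $|Q|-1$. We use instead that the generating series of the
numbers $\vv^\top M(w)\vu$ is the Schur complement of a $2\times2$ matrix of
noncommutative polynomials of degree at most $k$. After a suitable substitution,
the degree of a determinant limits the order to which the series can vanish.

Since the automaton is nondeterministic, we have to enlarge columns as well as
rows. We do so one rectangle at a time, until the matrix is a sum of $d$
rectangles.

\section{A Quadratic Bound for Maximal Codes}\label{sec:main}

In this section $X$ is a finite maximal code. We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a finite maximal code whose words have length at most $k$, and let
$\cA$ be an automaton for $X$. There is a word of minimum rank of length at most
$4(k-1)^2$. Such a word can be computed from $\cA$ in polynomial time.
\end{theorem}

With Proposition~\ref{prop:pair} we obtain the bound sought in~\cite{CD}.

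\begin{corollary}
Every synchronizing finite maximal code whose words have length at most $k$ has a
synchronizing pair $(u,v)$ with $|uv|<8k^2$.
\end{corollary}

The proof of Theorem~\ref{thm:main} relies on the following lemma, which does not
need maximality.

\begin{lemma}\label{lem:witness}
Let $\cA$ be an automaton for a finite code whose words have length at most $k$,
and let $\vu,\vv\in\Real^Q$. If $\vv^\top M(w)\vu\neq0$ for some word $w$, then
this holds for some word $w$ with $|w|\le2k-2$.
\end{lemma}

\noindent Lemma~\ref{lem:witness} is proved in Section~\ref{sec:witness}.

\subsection{The Compressed Monoid}

Fix a letter $a$. Since $X$ is complete, some path is labelled $a^{2k-1}$. By (P1)
it meets $o$ at least twice, so $a^m\in X$ for some $m\le k$. This $m$ is unique,
because $X$ is a code.

We define a $Q\times\Zm$ matrix $C$ and a $\Zm\times Q$ matrix $R$ as follows.
\begin{itemize}
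\item $C_{p,i}$ is the number of paths from $p$ to $o$ that meet $o$ only in their
last state and are labelled $a^s$ for some $s\equiv-i\pmod m$.
\item $R_{j,q}$ is the number of paths from $o$ to $q$ that meet $o$ only in their
first state and are labelled $a^t$ for some $t\equiv j\pmod m$.
\end{itemize}
The empty path at $o$ is counted in both cases. Let $P$ be the matrix of the
permutation $i\mapsto i+1$ of $\Zm$.

\begin{proposition}\label{prop:run}
The matrix $RC$ is the identity, and $M(a^N)=CP^NR$ for all $N\ge2k-1-m$.
\end{proposition}

\begin{proof}
The entry $(RC)_{j,i}$ counts pairs of paths as above that join in a state $q$.
For $q=o$ both paths are empty and $i=j=0$. For $q\neq o$ they form the
first-return path labelled $a^m$, split after $t$ letters with $1\le t\le m-1$,
and then $j=t=i$. So $RC$ is the identity.

Let $N\ge2k-1-m$. Then $N\ge k-1$, so by (P1) every path labelled $a^N$ meets $o$.
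Such a path consists of $s$ edges up to its first visit to $o$, a path from $o$ to
$o$ labelled $a^{N-s-t}$, and $t$ edges after its last visit. The middle path
exists, and is then unique, if and only if $N-s-t$ is a nonnegative multiple of
$m$. By (P2) we have $s+t\le2k-2<N+m$, so this is equivalent to
$s+t\equiv N\pmod m$. With $i\equiv-s$ and $j\equiv t$ the congruence reads
$j\equiv i+N$.
\end{proof}

For $w\in A^*$ define the $\Zm\times\Zm$ matrix $T(w):=RM(w)C$, and put
\[
  \cT:=\{P^iT(w)P^j : i,j\in\Zm,\ w\in A^*\}.
\]
By Proposition~\ref{prop:run} we have, for all $N,N'\ge2k-1-m$,
\begin{align}
  T(w)P^NT(w')&=T(wa^Nw'),\label{eq:product}\\
  M(a^Nwa^{N'})&=CP^NT(w)P^{N'}R.\label{eq:lift}
\end{align}
By~\eqref{eq:product}, and since $T(\varepsilon)$ is the identity, $\cT$ is a
monoid.

The next proposition supplies the normalization. The identity is classical in the
theory of maximal codes~\cite[Chapter~12]{BPR}. Its proof below amounts to showing
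that the average of the matrices $P^jU$ has spectral radius one, as
in~\cite{BKKMW}.

\begin{proposition}\label{prop:mass}
Every $U\in\cT$ is a zero-one matrix with $\one^\top U\one=m$.
\end{proposition}

\begin{proof}
Since $RC$ is the identity, $C$ has no zero column and $R$ has no zero row. The
left-hand side of~\eqref{eq:lift} is a zero-one matrix, and it is nonzero because
$X$ is complete. Hence every matrix in $\cT$ is a nonzero zero-one matrix.

Let $\mu:=\one^\top U\one$. As $\sum_{j\in\Zm}P^j=\one\one^\top$, we have for all
$n\ge1$
\[
  \sum_{j_1,\dots,j_n\in\Zm}\one^\top P^{j_1}U\cdots P^{j_n}U\one
  \;=\;\one^\top(\one\one^\top U)^n\one\;=\;m\mu^n .
\]
The sum has $m^n$ terms, each between $1$ and $m^2$. So
$m^n\le m\mu^n\le m^{n+2}$ for all $n$, which forces $\mu=m$.
\end{proof}

\begin{example}\label{ex:T}
For the code $X_0$ of the introduction we have $k=3$ and $m=2$. The entry
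$T(b)_{j,i}$ counts the codewords $a^tba^s$ with $t\equiv j$ and $s\equiv-i$
modulo~$2$. The only such codewords are $ba$ and $baa$, so
\[
  T(b)=\begin{pmatrix}1&1\\0&0\end{pmatrix}.
\]
By~\eqref{eq:lift}, the word $a^3ba^3$ has rank one.
\end{example}

\subsection{Cuts}

A \emph{row fiber} is a nonempty set $S\subseteq\Zm$ that is contained in the
support of a row of some matrix $V\in\cT$. For $U\in\cT$ the vector
$\one_S^\top U$ is then bounded by a row of $VU$, so it is a zero-one vector. We
write $S\then U$ for its support, which is either empty or a row fiber.
\emph{Column fibers} are defined in the same way, and for a column fiber $I$ we
write $U\neht I$ for the support of the zero-one vector $U\one_I$.

Let $\alpha$ be the largest size of a row fiber and $\beta$ the largest size of a
column fiber. A \emph{row cut} is a row fiber of size $\alpha$, and a \emph{column
cut} is a column fiber of size $\beta$. The first part of the next lemma shows
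that a cut cannot become empty, which is the characteristic property of cuts
in~\cite{BKKMW}.

\begin{lemma}\label{lem:cut}
Let $S$ be a row fiber and $I$ a column fiber.
\begin{enumerate}
\item Let $U\in\cT$. If $S$ is a row cut then so is $S\then U$. If $I$ is a column
cut then so is $U\neht I$.
\item If $S$ is not a row cut then there are $j\in\Zm$ and $w\in A^*$ with
$|w|\le2k-2$ and $|S\then P^jT(w)|>|S|$.
\item If $I$ is not a column cut then there are $j\in\Zm$ and $w\in A^*$ with
$|w|\le2k-2$ and $|T(w)P^j\neht I|>|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the statements on rows. Those on columns follow by transposing every
formula. By Proposition~\ref{prop:mass} we have, for all $U\in\cT$,
\begin{equation}\label{eq:average}
  \sum_{j\in\Zm}|S\then P^jU|\;=\;\one_S^\top\one\one^\top U\one\;=\;m\,|S|.
\end{equation}
Each of the $m$ terms is at most $\alpha$. If $|S|=\alpha$ then all of them equal
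$\alpha$, and the term with $j=0$ gives~(1).

For~(2), suppose $|S|<\alpha$. Multiplication by powers of $P$ does not change the
sizes of rows, so some row $i$ of some matrix $T(w_0)$ has $\alpha$ ones. Choose
$j_0$ with $i\in S+j_0$. Then $|S\then P^{j_0}T(w_0)|\ge\alpha>|S|$. Put
\[
  \vv^\top:=\Bigl(\one_S^\top P^{j_0}-\frac{|S|}{m}\one^\top\Bigr)R
  \qquad\text{and}\qquad \vu:=C\one .
\]
By Proposition~\ref{prop:mass} we have, for all words $w$,
\begin{equation}\label{eq:deviation}
  \vv^\top M(w)\vu\;=\;|S\then P^{j_0}T(w)|-|S| .
\end{equation}
This is nonzero for $w=w_0$. By Lemma~\ref{lem:witness} it is nonzero for some $w$
with $|w|\le2k-2$. For $U=T(w)$, therefore, the terms in~\eqref{eq:average} are
not all equal to their mean $|S|$. So one of them exceeds $|S|$.
\end{proof}

\begin{example}
In Example~\ref{ex:T} we have $\{0\}\then T(b)=\{0,1\}$, which is a row cut. The
other rotation gives $\{0\}\then PT(b)=\emptyset$, in agreement
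with~\eqref{eq:average}.
\end{example}

\subsection{Decomposition into Rectangles}

We now enlarge rows and columns together.

\begin{lemma}\label{lem:rectangles}
The number $e:=m/(\alpha\beta)$ is an integer, and it is the minimum rank of a
matrix in $\cT$. It is attained by a product
\[
  P^{j_0}T(w_1)P^{j_1}\cdots T(w_s)P^{j_s}
\]
with $s\le m-e$ and $|w_i|\le2k-2$ for all $i$.
\end{lemma}

\begin{proof}
We maintain a matrix $U\in\cT$ together with an inequality
\begin{equation}\label{eq:invariant}
  U\;\ge\;\sum_{i=1}^{h}\one_{I_i}\one_{S_i}^\top ,
\end{equation}
where the $I_i$ are column cuts and the $S_i$ are row cuts. Initially $U$ is the
identity and $h=0$.

Suppose that $U$ differs from the right-hand side. Then we may add to that side a
term $\one_I\one_S^\top$ with singletons $I$ and $S$, and the inequality still
holds. These singletons are a column fiber and a row fiber.

While $S$ is not a row cut, multiply both sides on the right by the matrix
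$V=P^jT(w)$ from Lemma~\ref{lem:cut}(2). All matrices involved are nonnegative, so
the inequality is preserved. The sets $I$ and $I_i$ do not change. The set $S$
becomes the larger fiber $S\then V$, and by Lemma~\ref{lem:cut}(1) each $S_i$
becomes a row cut again. After at most $\alpha-1$ such steps, $S$ is a row cut.

In the same way, at most $\beta-1$ multiplications on the left by matrices from
Lemma~\ref{lem:cut}(3) turn $I$ into a column cut. They leave $S$ and the $S_i$
unchanged and map each $I_i$ to a column cut. We have then
restored~\eqref{eq:invariant} with $h+1$ in place of $h$.

The entries on the right of~\eqref{eq:invariant} sum to $h\alpha\beta$, and those
on the left sum to $m$ by Proposition~\ref{prop:mass}. So the process stops. When
it does, \eqref{eq:invariant} is an equality and $h=e$. Hence $e$ is an integer
and $\rank U\le e$. The number of factors $T(w)$ that we have used is at most
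\[
  e(\alpha+\beta-2)\;\le\;e(\alpha\beta-1)\;=\;m-e .
\]

For the lower bound, let $V\in\cT$. Its row sums are at most $\alpha$ and its
column sums are at most $\beta$. So the row sums of $VV^\top$ are at most
$\alpha\beta$, and hence so are its eigenvalues. The trace of $VV^\top$ is the
number of ones in $V$, which is $m$. Thus
$\rank V=\rank VV^\top\ge m/(\alpha\beta)=e$.
\end{proof}

It remains to translate the product back into a word.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every word $w$ we have $\rank M(w)\ge\rank T(w)\ge e$. So it suffices to find
a short word of rank at most $e$.

Take the product from Lemma~\ref{lem:rectangles}. If $s=0$ then $e=m$. By
Proposition~\ref{prop:run} the word $a^{2k-1-m}$ then has rank at most $e$, and
its length is at most $2(k-1)\le4(k-1)^2$.

Now let $s\ge1$, so that $2\le m\le k$. For $1\le i<s$ choose $N_i\equiv j_i\pmod
m$ among the $m$ consecutive integers $2k-1-m,\dots,2k-2$. Put
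$N_0:=N_s:=2k-1-m$ and
\[
  y\;:=\;a^{N_0}w_1a^{N_1}w_2\cdots w_sa^{N_s}.
\]
By Proposition~\ref{prop:run},
\[
  M(y)\;=\;C\,P^{N_0}\,T(w_1)P^{j_1}\cdots P^{j_{s-1}}T(w_s)\,P^{N_s}R .
\]
Up to its two outer powers of $P$, the product between $C$ and $R$ is the one from
Lemma~\ref{lem:rectangles}. So $y$ has rank at most $e$. Using $s\le m-1$ we get
\begin{align*}
  |y|&\;\le\;2(2k-1-m)+(2s-1)(2k-2)\\
     &\;=\;4s(k-1)+2(k-m)\\
     &\;\le\;4(m-1)(k-1)+4(k-m)(k-1)\;=\;4(k-1)^2 .
\end{align*}

The construction is effective. For each of the $m$ values of $j_0$, a shortest
word for which~\eqref{eq:deviation} is nonzero can be found in polynomial time, if
one exists, by the standard basis computation for weighted
automata~\cite{Tzeng}. By Lemma~\ref{lem:cut} and its proof, no such word exists
for any $j_0$ exactly when $S$ is a row cut. The same holds for columns. Thus each
of the fewer than $m$ enlargements takes polynomial time, and $\alpha$ and $\beta$
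need not be known in advance.
\end{proof}

The proof shows that $d=m/(\alpha\beta)$, which recovers the known fact that $d$
divides $m$. It also gives the finer bound $4(m-d)(k-1)+2k-2$, for every $m$ such
that $X$ contains the $m$th power of a letter.

\subsection{A Lower Bound}

The following codes belong to the Wielandt automata studied by Ananichev, Gusev
and Volkov, and the argument is adapted from theirs~\cite{AGV}.

\begin{proposition}
Let $A=\{a,b\}$ and $k\ge3$. The maximal code $X=aA^{k-1}\cup bA^{k-2}$ has degree
one, and every word of rank one has length at least $(k-1)(k-3)$.
\end{proposition}

\begin{proof}
The set $X$ is a prefix code, and every word can be extended to a word of $X^*$ by
appending at most $k-1$ letters. So $X$ is complete. As $a^k,b^{k-1}\in X$, the
degree divides both $k$ and $k-1$, and hence equals one.

Let $w$ have rank one. For every word $r$, row $o$ of $M(rw)$ is a nonzero
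zero-one vector in the row space of $M(w)$. So this row does not depend on $r$.
Choose $s$ with $|s|\le k-1$ and $ws\in X^*$. Then $rws\in X^*$ for all $r$. Hence
every integer that is at least $|w|+k-1$ is a nonnegative integer combination of
$k$ and $k-1$. The integer $k^2-3k+1$ is not such a combination. So
$|w|+k-1\ge k^2-3k+2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:witness}}\label{sec:witness}

Consider the power series in noncommuting variables
\[
  F\;:=\;\sum_{w\in A^*}\bigl(\vv^\top M(w)\vu\bigr)\,w .
\]
Suppose that $F\neq0$, and let $\ell$ be the least length of a word with nonzero
coefficient. We have to show that $\ell\le2k-2$, and we may assume $\ell\ge1$.

\subsection{Decomposing the Series}

The series $F$ is the sum of the labels of all paths, where a path from $p$ to $q$
has weight $\vv_p\vu_q$. We split the paths according to their visits to the root.
\begin{itemize}
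\item Let $E$ be the contribution of the paths that avoid $o$.
\item Let $G$ be the sum of the labels of the paths that meet $o$ only in their
last state, where a path starting in $p$ has weight $\vv_p$.
\item Let $H$ be the sum of the labels of the paths that meet $o$ only in their
first state, where a path ending in $q$ has weight $\vu_q$.
\end{itemize}
Write $\underline X$ for the sum of the words of $X$. Splitting each path at all
its visits to $o$ gives
\begin{equation}\label{eq:series}
  F\;=\;E+G\,(1-\underline X)^{-1}H .
\end{equation}
By (P1) and (P2), the series $E$, $G$ and $H$ are polynomials, and
\begin{equation}\label{eq:degrees}
  \deg\underline X\le k,\qquad \deg G\le k-1,\qquad \deg H\le k-1,\qquad
  \deg E\le k-2 .
\end{equation}
For $k=1$ the last condition means that $E=0$.

\subsection{Passing to Commuting Variables}

We use a cyclic version of a substitution that is standard in noncommutative
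identity testing~\cite{FS}. Take commuting indeterminates $x_{b,i}$ for $b\in A$
and $i\in\mathbb Z_\ell$. Let $\varphi(b)$ be the $\ell\times\ell$ matrix whose
entry $(i,i+1)$ is $x_{b,i}$ for each $i\in\mathbb Z_\ell$, and whose other
entries are zero. The nonzero entries of the product $\varphi(w)$ are monomials of
degree $|w|$. So $\varphi$ extends to a ring homomorphism from noncommutative
power series to $\ell\times\ell$ matrices of commutative power series.

\begin{proposition}\label{prop:order}
The homogeneous part of lowest degree of $\det\varphi(F)$ has degree $\ell^2$. In
particular, $\det\varphi(F)\neq0$.
\end{proposition}

\begin{proof}
Let $w=b_0\cdots b_{\ell-1}$ have length $\ell$. Then $\varphi(w)$ is diagonal,
and its $i$th diagonal entry is
\[
  x_{b_0,i}\,x_{b_1,i+1}\cdots x_{b_{\ell-1},i+\ell-1}.
\]
The second indices in this monomial are pairwise distinct, so for fixed $i$ the
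monomial determines $w$. Hence the terms of $F$ of length $\ell$ do not cancel
under $\varphi$. They contribute a diagonal matrix $D$ whose diagonal entries are
nonzero homogeneous polynomials of degree $\ell$. By the choice of $\ell$, all
terms of $\varphi(F)-D$ have degree greater than $\ell$. So $\det\varphi(F)$ is
the nonzero homogeneous polynomial $\det D$, of degree $\ell^2$, plus terms of
higher degree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Consider the $2\ell\times2\ell$ matrix of polynomials
\[
  K\;:=\;\begin{pmatrix}\varphi(1-\underline X)&-\varphi(H)\\
                        \varphi(G)&\varphi(E)\end{pmatrix}.
\]
The series $\det\varphi(1-\underline X)$ has constant term $1$, so the upper left
block is invertible over the power series. By~\eqref{eq:series}, its Schur
complement is $\varphi(F)$. Hence
\[
  \det K\;=\;\det\varphi(1-\underline X)\cdot\det\varphi(F).
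\]
By Proposition~\ref{prop:order}, the polynomial $\det K$ therefore has a nonzero
term of degree $\ell^2$.

On the other hand, consider a term in the expansion of $\det K$ over permutations.
If it takes $t$ entries from the upper left block, then it takes $t$ entries from
the lower right block and $\ell-t$ entries from each of the other two blocks.
By~\eqref{eq:degrees} it is zero or has degree at most
\[
  tk+t(k-2)+2(\ell-t)(k-1)\;=\;\ell(2k-2).
\]
Thus $\ell^2\le\ell(2k-2)$, that is, $\ell\le2k-2$.
\end{proof}

The bound in Lemma~\ref{lem:witness} is attained. In the flower automaton of a
code with two words of length $k\ge2$, a shortest path from the first inner state
of one of their cycles to the last inner state of the other has length $2k-2$.

\section{A Polynomial Bound for All Finite Codes}\label{sec:general}

We now drop the assumption that $X$ is maximal. Then $X$ need not contain a power
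of a letter, and Proposition~\ref{prop:mass} is no longer available.
Lemma~\ref{lem:witness} still lets us replace the number of states by $k$.

\begin{theorem}\label{thm:general}
Let $X$ be a finite code whose words have length at most $k$, and let $\cA$ be an
automaton for $X$. There is a word of minimum nonzero rank of length at most
$3k^6$. In particular, if $X$ is synchronizing then it has a synchronizing pair of
total length at most $6k^6+4k$.
\end{theorem}

We use the following published result.

\begin{theorem}[Ryzhikov~\cite{Ryzhikov}]\label{thm:ryzhikov}
Every strongly connected diamond-free automaton with $n$ states has a word of
minimum nonzero rank of length at most $n^5$.
\end{theorem}

We also need a standard description of idempotents; see~\cite[Chapter~9]{BPR}.

\begin{proposition}\label{prop:idempotent}
Let $Y$ be a nonzero zero-one matrix with $Y^2=Y$. Then there are zero-one
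matrices $C'$ and $R'$ such that $Y=C'R'$ and $R'C'$ is the identity matrix of
size $\rank Y$.
\end{proposition}

\begin{proof}
Let $\Phi:=\{r:Y_{r,r}=1\}$. Let $C'$ consist of the columns of $Y$ indexed by
$\Phi$, and $R'$ of the rows indexed by $\Phi$. If $Y_{p,q}=1$ then there is
exactly one $r$ with $Y_{p,r}=Y_{r,q}=1$. Likewise there is $r'$ with
$Y_{p,r'}=Y_{r',r}=1$. Then $Y_{r',q}=1$, so $r'=r$ and $r\in\Phi$. This shows
$Y=C'R'$.

For $r,r'\in\Phi$ we have $(R'C')_{r,r'}=Y_{r,r'}$. If this entry were $1$ for
some $r\neq r'$, then $(Y^2)_{r,r'}\ge2$. So $R'C'$ is the identity, and hence
$\rank Y=|\Phi|$.
\end{proof}

From here on, $C$, $R$ and $T$ denote new matrices, which play the same roles as
in Section~\ref{sec:main}. Fix a word $z=z_1\cdots z_{k-1}$ with $M(z)\neq0$. For
$0\le i\le k-1$ let $C_{p,i}$ be the number of paths from $p$ to $o$ that are
labelled $z_1\cdots z_i$ and meet $o$ only in their last state. Put
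$R_{i,q}:=M(z_{i+1}\cdots z_{k-1})_{o,q}$. By (P1) every path labelled $z$ meets
$o$, and splitting it at its first visit gives $M(z)=CR$.

Delete every index $i$ for which column $i$ of $C$ or row $i$ of $R$ is zero. This
preserves $M(z)=CR$ and leaves $n$ indices, with $1\le n\le k$. For
$T(w):=RM(w)C$ we have
\begin{equation}\label{eq:general}
  T(w)T(w')=T(wzw')\qquad\text{and}\qquad M(zwz)=C\,T(w)\,R .
\end{equation}
Since $C$ has no zero column and $R$ has no zero row, every $T(w)$ is a zero-one
matrix.

Call a word \emph{short} if its length is at most $2k-2$. Let $\cS$ be the
semigroup generated by the matrices $T(w)$ with $w$ short.
By~\eqref{eq:general} it consists of zero-one matrices. For all indices $i,j$
there is a word $w$ with $T(w)_{i,j}=1$, because $\cA$ is strongly connected, and
by Lemma~\ref{lem:witness} there is a short one. So the generators of $\cS$ are
the transition matrices of a strongly connected diamond-free automaton with $n$
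states. The next lemma shows that nothing is lost by keeping only the short words.

\begin{lemma}\label{lem:transfer}
Let $\rho$ be the minimum nonzero rank of a matrix in $\cS$. Then every word $x$
with $M(x)\neq0$ has rank at least $\rho$.
\end{lemma}

\begin{proof}
Take a matrix of rank $\rho$ in $\cS$ and multiply it by a generator so that the
product has a nonzero diagonal entry. All powers of this product are nonzero, and
one of them is an idempotent $Y\in\cS$. By minimality, $Y$ has rank $\rho$. Write
$Y=C'R'$ as in Proposition~\ref{prop:idempotent}. For $w\in A^*$ define the
$\rho\times\rho$ matrix
\[
  U(w)\;:=\;R'\,T(w)\,C'\;=\;(R'R)\,M(w)\,(CC').
\]
By~\eqref{eq:general}, the matrix $C'U(w)R'=YT(w)Y$ is a zero-one matrix, and
hence so is $U(w)$. Also $U(w)U(w')=R'T(w)YT(w')C'$ has the form $U(w'')$. So the
matrices $U(w)$ form a finite semigroup.

Let $w$ be short. Then $YT(w)Y\in\cS$, so by the choice of $\rho$ the matrix
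$U(w)$ is zero or invertible. If it is invertible then it has finite order, so its
inverse is a nonnegative integer matrix too, and it is a permutation matrix. In
both cases
\begin{equation}\label{eq:sums}
  (\ve_i-\ve_j)^\top U(w)\one=0\qquad\text{and}\qquad
  \one^\top U(w)(\ve_i-\ve_j)=0\qquad\text{for all }i,j .
\end{equation}
Each of these equations has the form $\vv^\top M(w)\vu=0$. By
Lemma~\ref{lem:witness}, therefore, \eqref{eq:sums} holds for all words $w$.

Now let $w$ be any word with $U(w)\neq0$. By~\eqref{eq:sums} all row sums and all
column sums of $U(w)$ equal the same positive integer $\sigma$. Since
$U(w)^t\one=\sigma^t\one$ is bounded in $t$, we have $\sigma=1$. So $U(w)$ is a
permutation matrix.

Finally, let $M(x)\neq0$. The matrices $R'R$ and $CC'$ are nonnegative and
nonzero, and $\cA$ is strongly connected. So there are words $x_1,x_2$ with
$U(x_1xx_2)\neq0$. Then $\rank M(x)\ge\rank U(x_1xx_2)=\rho$.
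\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:ryzhikov} there are short words $w_1,\dots,w_s$, with
$1\le s\le n^5\le k^5$, such that $T(w_1)\cdots T(w_s)$ has rank $\rho$. (If that
theorem yields the empty word then $\rho=n$, and any nonzero generator will do.)
Put $y:=zw_1z\cdots zw_sz$. By~\eqref{eq:general} we have
$M(y)=C\,T(w_1)\cdots T(w_s)\,R$. This matrix has rank at most $\rho$. It is
nonzero, because $C$ has no zero column and $R$ has no zero row. By
Lemma~\ref{lem:transfer}, the word $y$ has minimum nonzero rank. Moreover,
\[
  |y|\;\le\;(s+1)(k-1)+s(2k-2)\;=\;(3s+1)(k-1)\;\le\;3k^6 .
\]
The statement on synchronizing pairs follows from Proposition~\ref{prop:pair}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that, for finite maximal codes with words of length at most $k$, the
worst-case length of a shortest word of minimum rank is $\Theta(k^2)$. The proof
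enlarges rows and columns to cuts, and a determinant bound keeps each enlargement
short, independently of the size of the code. The same determinant bound gives a
polynomial bound in $k$ for every finite code.

Two gaps remain. For maximal codes, the leading constant is only determined to lie
between $1$ and $4$. For codes that are not maximal, the exponent $6$ comes from
Theorem~\ref{thm:ryzhikov}, and any improvement of that theorem carries over. A
quadratic bound for these codes would seem to need a substitute for the
normalization in Proposition~\ref{prop:mass}.

\end{document}
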